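\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calLP}{\mathcal{LP}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Thin Spectra from Two-Site Defects]{Thin Spectra for Limit-Periodic Jacobi Matrices from Two-Site Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik, Fillman, and Wang that a generic limit-periodic Jacobi matrix has purely singular continuous spectrum on a Cantor set of zero Lebesgue measure. The proof gives zero lower box counting dimension generically, and it applies without change when the diagonal or the off-diagonal is frozen at an arbitrary periodic sequence. It rests on the observation that a small traceless perturbation at two adjacent sites inserts a hyperbolic matrix, independent of the energy, into the product of transfer matrices. Repeating this one defect in an explicit pattern makes the spectrum of a periodic operator exponentially thin. No estimate on the density of states is needed.
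\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Results}

\subsection{Background}

A Jacobi matrix is an operator $J=J_{a,b}$ on $\ell^2(\Z)$ of the form
\begin{equation}\label{eq:jacobi}
[Ju]_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad a_n>0,\quad b_n\in\R.
\end{equation}
We always assume that $\langle J\rangle:=\max\{\|a\|_\infty,\|a^{-1}\|_\infty,\|b\|_\infty\}$ is finite. The operator is \emph{$p$-periodic} if $a$ and $b$ both have period $p$, and norm limits of periodic Jacobi matrices are called \emph{limit-periodic}.

Cantor spectrum for limit-periodic Schr\"odinger operators goes back to Moser \cite{M81} and Avron--Simon \cite{AS81}. In the discrete Schr\"odinger case $a\equiv1$, Avila \cite{A09} showed that the spectrum generically has zero measure, and he pointed out that his method gives zero Hausdorff dimension. The spectral type was studied by Damanik--Gan \cite{DG10,DG11}, and continuum operators by Damanik--Fillman--Luki\'c \cite{DFL17}. The corresponding theorems for Jacobi matrices are due to Damanik--Fillman--Wang \cite{DFW}. Our aim is to give a simpler proof of them.

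The proof in \cite{DFW} follows Avila's scheme and has three steps.
\begin{enumerate}
\item Near a given periodic operator, one finds finitely many periodic operators with no common point of spectrum. To do so, one passes to a large period to make the bands short, opens every gap, and then translates or dilates the spectrum.
\item One concatenates long stretches of these operators. An estimate of the density of states, in terms of the matrices that conjugate monodromies to rotations, shows that the resulting bands are exponentially short.
\item One passes to limit-periodic operators by Baire's theorem or by an iteration, and excludes eigenvalues by a Jacobi version of Gordon's lemma \cite{G76}.
\end{enumerate}
Step (1) has since been simplified twice. Eichinger--Fillman--Gwaltney--Luki\'c \cite{EFGL}, working with Dirac and CMV operators, open a gap at one energy at a time and then appeal to compactness. They show that two noncommuting elliptic matrices generate a semigroup with a hyperbolic element, and they obtain noncommutation from inverse spectral theory. Fillman--Gradner--Hendricks \cite{FGH} obtain it from analyticity instead. Theirs is the simplest earlier approach that we know of. They note that it extends to Jacobi matrices, and refer to \cite{DFW} for the other model-dependent steps.

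We keep Avila's concatenation and replace the arguments around it. In step (1), the finite family is explicit: it consists of the given $p$-periodic operator and of the operators obtained by repeating one fixed defect with spacing $p,2p,\dots,Kp$. That this family works is read off from a scalar recurrence with constant coefficients. Band structure, noncommutation, and analyticity play no role, and there are no exceptional energies. In step (2), the Cayley--Hamilton identity shows that a Bloch solution is exponentially small at one site, and cutting it there places its energy next to an eigenvalue of a finite matrix. This takes the place of \cite[Appendix~A]{DFW}. Step (3) becomes a single category argument, with no iteration and no Gordon lemma.

\subsection{Setting and Main Results}

For $M>1$, let $\calLP_M$ be the space of limit-periodic $J$ with $\langle J\rangle\le M$. It is complete with respect to the operator norm. A property is \emph{generic} in a complete metric space if it holds on a dense $G_\delta$ set. By a \emph{Cantor set} we mean a nonempty compact subset of $\R$ with neither interior points nor isolated points. The \emph{lower box counting dimension} of a nonempty compact set $\Sigma\subseteq\R$ is
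\[
\liminf_{r\downarrow0}\frac{\log \calN(\Sigma,r)}{\log(1/r)},
\]
where $\calN(\Sigma,r)$ is the least number of intervals of length $r$ that cover $\Sigma$. If it vanishes, then so do the Hausdorff dimension and the Lebesgue measure of $\Sigma$.

\begin{theorem}\label{t:main}
If $M>1$, then a generic $J\in\calLP_M$ has the following properties.
\begin{enumerate}
\item[(i)] The spectrum $\sigma(J)$ is a Cantor set whose lower box counting dimension, Hausdorff dimension, and Lebesgue measure are all zero.
\item[(ii)] All spectral measures of $J$ are purely singular continuous.
\end{enumerate}
\end{theorem}

Either coefficient sequence may be frozen. Write $\LP$ for the closure of the real periodic sequences in $\ell^\infty(\Z)$, and put $\LP_M^+=\{a\in\LP: M^{-1}\le a_n\le M\text{ for all }n\}$.

\begin{theorem}\label{t:fixeda}
If $a$ is a positive periodic sequence, then $J_{a,b}$ satisfies {\rm(i)} and {\rm(ii)} for generic $b\in\LP$.
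\end{theorem}

\begin{theorem}\label{t:fixedb}
If $b$ is a real periodic sequence and $M>1$, then $J_{a,b}$ satisfies {\rm(i)} and {\rm(ii)} for generic $a\in\LP_M^+$.
\end{theorem}

\begin{remark}
These three theorems contain Theorems 1.1, 1.3, and 1.5--1.8 of \cite{DFW}. There, the assertion about dimension is made for a dense set, and Theorem~\ref{t:fixedb} is proved for $b\equiv0$, with general periodic $b$ posed as an open problem. We have not seen the general case in print, although it should also be within reach of the methods of \cite{EFGL,FGH}, as a footnote in \cite{DFW} anticipates.
\end{remark}

We also recover the application in \cite[Theorem~1.9]{DFW}. Attach weights $w_{\bm n,\bm m}=w_{\bm m,\bm n}\in[M^{-1},M]$ to the edges of $\Z^d$, and define $L_w$ on $\ell^2(\Z^d)$ by
\[
[L_wu]_{\bm n}=\sum_{\|\bm m-\bm n\|_1=1}w_{\bm n,\bm m}u_{\bm m}.
\]
The weights are limit-periodic if they can be uniformly approximated by weights invariant under finite-index subgroups of $\Z^d$.

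\begin{coro}\label{c:lattice}
In every dimension $d$, there are limit-periodic weights $w$ for which $L_w$ satisfies {\rm(i)} and {\rm(ii)}.
\end{coro}

\subsection{Organization of the Paper}

Section~\ref{sec:periodic} constructs the periodic approximants, and Section~\ref{sec:generic} deduces the results above. Borrowed ideas are credited where they are used. The only facts about Jacobi matrices that we quote are the textbook statements (F1) and (F2) below.

\section{Covering Estimates for Periodic Jacobi Matrices}\label{sec:periodic}

The goal of this section is to perturb a periodic Jacobi matrix so that its spectrum is covered by $O(N)$ intervals whose length is exponentially small in $N$. We recall two facts from Floquet theory; see \cite[Chapter~5]{S11} or \cite[Chapter~7]{T00}. Let $H$ be a $q$-periodic Jacobi matrix.
\begin{enumerate}
\item[(F1)] If $E\in\sigma(H)$, then the difference equation $Hu=Eu$ has a nonzero solution $u:\Z\to\C$ with $|u_{n+q}|=|u_n|$ for all $n$ (a Bloch solution).
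\item[(F2)] $H$ has no eigenvectors in $\ell^2(\Z)$.
\end{enumerate}
We also use the Cayley--Hamilton identity in the form
\begin{equation}\label{eq:CH}
X+X^{-1}=(\tr X)I,\qquad X\in\SL(2,\R).
\end{equation}

Fix a $p$-periodic $J=J_{a,b}$. Its transfer matrices and its monodromy at energy $E\in\R$ are the following elements of $\SL(2,\R)$:
\[
T_n(E)=\frac1{a_n}\begin{bmatrix}E-b_n&-1\\a_n^2&0\end{bmatrix},
\qquad
\Phi(E)=T_p(E)\cdots T_1(E).
\]
Fix also real numbers $s$ and $t$, not both zero, with $a_0+t>0$. Given a set $S\subseteq p\Z$ with indicator function $\chi$, let $J_S$ be the Jacobi matrix with coefficients
\begin{equation}\label{eq:defect}
\widetilde a_n=a_n+t\chi_n,\qquad \widetilde b_n=b_n+s(\chi_n-\chi_{n-1}).
\end{equation}
In other words, for each $n\in S$ we add to $J$ the \emph{defect} $\left[\begin{smallmatrix}s&t\\t&-s\end{smallmatrix}\right]$ on the sites $n,n+1$. The first lemma says that each defect contributes the same hyperbolic factor, whatever the energy.

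\begin{lemma}\label{l:defect}
There is a matrix $G\in\SL(2,\R)$ with $\tr G>2$, independent of $E$ and $S$, such that every solution of $J_Su=Eu$ satisfies
\begin{equation}\label{eq:step}
v_n=\begin{cases}T_n(E)\,v_{n-1},&n\notin S,\\ G\,T_n(E)\,v_{n-1},&n\in S,\end{cases}
\qquad\text{where}\quad
v_n:=\begin{bmatrix}u_{n+1}\\ \widetilde a_nu_n-s\chi_nu_{n+1}\end{bmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
At site $n$, the equation $J_Su=Eu$ reads
\[
(E-b_n)u_n-(\widetilde a_{n-1}u_{n-1}-s\chi_{n-1}u_n)=\widetilde a_nu_{n+1}+s\chi_nu_n.
\]
Therefore
\begin{equation}\label{eq:Tv}
T_n(E)\,v_{n-1}=\begin{bmatrix}(\widetilde a_nu_{n+1}+s\chi_nu_n)/a_n\\ a_nu_n\end{bmatrix}.
\end{equation}
For $n\notin S$, this is $v_n$. For $n\in S$, we have $a_n=\alpha:=a_0$ and $\widetilde a_n=\beta:=a_0+t$, and the matrix
\[
G=\frac1{\alpha\beta}\begin{bmatrix}\alpha^2&-s\\-s\alpha^2&\beta^2+s^2\end{bmatrix}
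\]
maps the vector \eqref{eq:Tv} to $v_n$. Finally, $\det G=1$ and $\tr G=2+(s^2+t^2)/(\alpha\beta)>2$.
\end{proof}

\begin{remark}
For $s=0$, the matrix $G$ appears in the proof of \cite[Lemma~2.1]{DFW}, where it serves to open a closed gap. Changing a single diagonal entry, as in \cite{A09}, produces a factor of trace exactly $2$. This is why we change two adjacent diagonal entries in opposite directions.
\end{remark}

Next we show that finitely many spacings of the defect suffice for all energies. The use of elliptic recurrence is standard, and the use of compactness to extract a finite family follows \cite{EFGL}.

\begin{lemma}\label{l:spacing}
Let $G\in\SL(2,\R)$ with $\tr G>2$. There are $K\in\N$ and $\lambda>1$ such that, for every $\Phi\in\SL(2,\R)$, at least one of the matrices
\begin{equation}\label{eq:Xk}
X_0=\Phi,\qquad X_k=G\Phi^k\quad(1\le k\le K)
\end{equation}
satisfies $|\tr X_k|\ge\lambda+\lambda^{-1}$.
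\end{lemma}

\begin{proof}
Put $\tau=\tr G$, $D=\tr\Phi$, and $x_k=\tr(G\Phi^k)$ for $k\ge0$. By \eqref{eq:CH},
\[
x_0=\tau,\qquad x_{k+1}=Dx_k-x_{k-1}.
\]
We use this recurrence to regard each $x_k$ as a polynomial function of $(D,x_1)\in\R^2$.

If $|D|\le2$, then $|x_k|>2$ for some $k\ge1$. Indeed, if $D=2\cos\theta$ with $0<\theta<\pi$, then $x_k=\tau\cos k\theta+c\sin k\theta$ for a constant $c$, and we take $k\ge1$ with $e^{ik\theta}$ close enough to $1$. If $D=\pm2$, then $x_k=(\pm1)^k(\tau+ck)$ for a constant $c$, and any large $k$ will do.

It follows that the increasing open sets
\[
V_K=\big\{(D,x_1)\in\R^2:\max\{|D|,|x_1|,\dots,|x_K|\}>2+1/K\big\}
\]
cover $\R^2$. The complement of $V_1$ is the compact square $[-3,3]^2$, so $V_K=\R^2$ for some $K$. Define $\lambda>1$ by $\lambda+\lambda^{-1}=2+1/K$.
\end{proof}

We now concatenate, as in \cite{A09}. The three-point identity \eqref{eq:threepoint} below is the one behind Gordon-type lemmas. There it keeps a solution from decaying, whereas here it forces a bounded solution to be small at the middle point.

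\begin{lemma}\label{l:thin}
There are $C>0$ and $\lambda>1$, depending only on $J$, $p$, $s$, and $t$, with the following property. For every $N\in\N$, there is a periodic set $S\subseteq p\Z$ such that $\sigma(J_S)$ is covered by at most $CN$ open intervals of length $C\lambda^{-N}$.
\end{lemma}

\begin{proof}
Take $G$ from Lemma~\ref{l:defect}, and $K$ and $\lambda$ from Lemma~\ref{l:spacing}. Put
\[
\ell_0=p,\qquad \ell_k=kp\quad(1\le k\le K),\qquad q=2N(\ell_0+\dots+\ell_K).
\]
Divide $\{1,\dots,q\}$ into consecutive \emph{runs} numbered $0,\dots,K$, where run $k$ consists of $2N$ consecutive \emph{cells} of $\ell_k$ sites each. Let $S$ consist of the last site of every cell in runs $1,\dots,K$, together with the translates of these sites by $q\Z$. Then $S\subseteq p\Z$, and $J_S$ is $q$-periodic.

Let $n_k$ be the first site in the second half of run $k$. Let $H_k$ be the finite symmetric matrix obtained by restricting $J_S$ to the sites strictly between $n_k$ and $n_k+q$. With $A=\|a\|_\infty+|t|$, we claim that
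\begin{equation}\label{eq:near}
\min_{0\le k\le K}\dist(E,\sigma(H_k))<4A\lambda^{-N}\qquad\text{for every }E\in\sigma(J_S).
\end{equation}
The lemma follows from this, since $H_0,\dots,H_K$ together have fewer than $(K+1)q$ eigenvalues, and $(K+1)q$ is a constant multiple of $N$.

Fix $E\in\sigma(J_S)$. By (F1), there is a solution of $J_Su=Eu$ such that $|u|$ is $q$-periodic with maximum $1$. Apply Lemma~\ref{l:spacing} to $\Phi=\Phi(E)$ to find $k$ with $|\tr X_k|\ge\lambda+\lambda^{-1}$, and write $n=n_k$. The eigenvalues of $X_k$ are real numbers $\mu^{\pm1}$ with $|\mu|\ge\lambda$, so $|\tr (X_k^N)|\ge\lambda^N+\lambda^{-N}$.

By \eqref{eq:step}, we have $v_{m+\ell_k}=X_kv_m$ for each cell $\{m+1,\dots,m+\ell_k\}$ of run $k$. Each half of the run has $N$ cells, so $v_{n-1\pm N\ell_k}=X_k^{\pm N}v_{n-1}$. Add these two equations, apply \eqref{eq:CH} to $X_k^N$, and take first components to get
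\begin{equation}\label{eq:threepoint}
u_{n+N\ell_k}+u_{n-N\ell_k}=\tr (X_k^N)\,u_n.
\end{equation}
Consequently,
\begin{equation}\label{eq:small}
|u_{n+q}|=|u_n|\le\frac{2}{\lambda^N+\lambda^{-N}}<1.
\end{equation}

Let $\psi$ be the restriction of $u$ to the sites strictly between $n$ and $n+q$. The sequence $|u|$ takes the value $1$ in every period, but not at $n$, so $\|\psi\|\ge1$. The eigenvalue equation for $\psi$ can fail only at the two ends:
\[
(H_k-E)\psi=-\widetilde a_nu_n\,\delta_{n+1}-\widetilde a_{n+q-1}u_{n+q}\,\delta_{n+q-1}.
\]
Since $H_k$ is self-adjoint, \eqref{eq:small} gives
\[
\dist(E,\sigma(H_k))\le\frac{\|(H_k-E)\psi\|}{\|\psi\|}\le2A|u_n|<4A\lambda^{-N},
\]
which proves \eqref{eq:near}.
\end{proof}

\section{Generic Singular Continuous Cantor Spectrum}\label{sec:generic}

We prove the three theorems together. Eigenvalues are excluded by the idea behind Simon's Wonderland theorem \cite{S95}, which takes only a few lines in this setting.

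\begin{proof}[Proof of Theorems~\ref{t:main}, \ref{t:fixeda}, and \ref{t:fixedb}]
Let $\calX$ be the relevant one of the spaces
\[
\calLP_M,\qquad\{J_{a,b}:b\in\LP\},\qquad\{J_{a,b}:a\in\LP_M^+\}.
\]
The operator norm and the uniform norm of the coefficients define equivalent complete metrics on $\calX$, because
\[
\max\{\|a-a'\|_\infty,\|b-b'\|_\infty\}\le\|J_{a,b}-J_{a',b'}\|\le2\|a-a'\|_\infty+\|b-b'\|_\infty.
\]
Let $P$ be the set of periodic elements of $\calX$ for which the bounds involving $M$, if there are any, hold strictly. Then $P$ is dense. Indeed, we may approximate the variable coefficients by periodic ones and, where a bound is imposed, truncate the values of $a$ to $[1/M',M']$ and those of $b$ to $[-M',M']$, with $M'<M$ close to $M$.

\smallskip
\emph{Thin spectrum.} For $j\in\N$, let $U_j$ be the set of $J\in\calX$ such that, for some $r\in(0,1/j)$, the spectrum $\sigma(J)$ is covered by at most $r^{-1/j}$ open intervals of length $r$. This set is open, since $\sigma(J)$ is compact and every point of $\sigma(J')$ lies within $\|J-J'\|$ of it.

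To see that $U_j$ is dense, let $J\in P$ and let $\varepsilon>0$ be small. In \eqref{eq:defect}, take $(s,t)=(\varepsilon,0)$ if $a$ is frozen, and $(s,t)=(0,\varepsilon)$ otherwise. For every periodic $S$, the operator $J_S$ then lies in $\calX$, and $\|J_S-J\|\le2\varepsilon$. When $N$ is large, the length $r=C\lambda^{-N}$ in Lemma~\ref{l:thin} satisfies $r<1/j$ and $CN\le r^{-1/j}$. The operator $J_S$ given by that lemma thus belongs to $U_j$.

\smallskip
\emph{Absence of eigenvalues.} Let $F_j$ be the set of $J\in\calX$ for which there are $E\in\R$ and $u\in\ell^2(\Z)$ with
\begin{equation}\label{eq:eigen}
Ju=Eu,\qquad\|u\|\le1,\qquad|u_0|+|u_1|\ge1/j.
\end{equation}
A solution that vanishes at $0$ and $1$ vanishes identically, so every $J\in\calX$ with an eigenvalue lies in some $F_j$.

Each $F_j$ is closed. To see this, let $J^{(i)}\to J$, where $(J^{(i)},E^{(i)},u^{(i)})$ satisfy \eqref{eq:eigen}. Since $|E^{(i)}|\le\|J^{(i)}\|$ and $\|u^{(i)}\|\le1$, there is a subsequence along which $E^{(i)}$ converges and $u^{(i)}$ converges pointwise. The limits satisfy \eqref{eq:eigen}, by \eqref{eq:jacobi} and Fatou's lemma. By (F2), the open set $\calX\setminus F_j$ contains $P$, so it is dense.

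\smallskip
\emph{Conclusion.} By Baire's theorem, $\bigcap_j(U_j\setminus F_j)$ is a dense $G_\delta$ subset of $\calX$. Let $J$ belong to it. For each $j$ there is $r_j<1/j$ with $\log\calN(\sigma(J),r_j)\le\frac1j\log(1/r_j)$. Hence $\sigma(J)$ has zero lower box counting dimension. In particular, it has zero Lebesgue measure, so it has empty interior and supports no nonzero absolutely continuous measure. Since $J$ has no eigenvalues, (ii) follows. An isolated point of $\sigma(J)$ would be an eigenvalue, so $\sigma(J)$ is a Cantor set, and (i) holds as well.
\end{proof}

The passage to $\Z^d$ is the separation of variables used in \cite{DFG19,DFW}. We include it for completeness.

\begin{proof}[Proof of Corollary~\ref{c:lattice}]
By Theorem~\ref{t:fixedb}, there is $a\in\LP_M^+$ such that $J=J_{a,0}$ satisfies (i) and (ii). Give the edge from $\bm n$ to $\bm n+\bm e_i$ the weight $a_{n_i}$. These weights are limit-periodic, and $L_w$ is the sum of $d$ copies of $J$, one acting on each factor of $\ell^2(\Z)^{\otimes d}$. Thus $\sigma(L_w)$ is the $d$-fold sumset of $\sigma(J)$, and
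\[
\calN(\sigma(L_w),dr)\le\calN(\sigma(J),r)^d,
\]
so its lower box counting dimension is zero. The spectral measure of $L_w$ for the vector $\delta_{\bm n}$ is the convolution of the spectral measures of $J$ for $\delta_{n_1},\dots,\delta_{n_d}$, so it has no atoms. Hence $L_w$ has no eigenvalues, and (i) and (ii) follow as above.
\end{proof}

\end{document}
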